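# SHARP ASYMPTOTICS FOR THE CONTACT PROCESS ON RANDOM GRAPHS WITH POWER LAW DEGREE DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Consider the contact process with infection rate $\lambda$ on a random graph with $n$ vertices and degree distribution $p_k\sim ak^{-\alpha}$. It is known that the infection persists for a time exponential in $n$, and its density $\rho(\lambda)$ is known up to constant factors as $\lambda\to0$. Here we find the leading constants. For $\alpha>3$ we show that
$$\rho(\lambda)\sim \frac{a}{\alpha-2}\Big(\frac{\log\nu}{2\alpha-6}\Big)^{\alpha-2}\frac{\lambda^{2\alpha-3}}{\log^{2\alpha-4}(1/\lambda)},$$
where $\nu$ is the mean of the size biased offspring distribution. We also show that the logarithm of the extinction time is $n\lambda\rho(\lambda)/(\alpha-1)$, up to a factor that tends to 1 as $\lambda\to0$. We find the constant in the density for every $\alpha>2$ except 3, and the order of the exponent in the extinction time for every $\alpha>2$.

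**1. Introduction.** Let $\mathbf p=\{p_k:k\ge0\}$ be a probability distribution with $p_k\sim ak^{-\alpha}$, where $a>0$ and $\alpha>2$. To build the graph $G_n$, give $n$ vertices independent degrees $d(x)$ with law $\mathbf p$, conditioned to have an even sum, and pair the half-edges uniformly. Loops and multiple edges are kept. When $\alpha>3$ the probability that $G_n$ is simple stays bounded away from 0, so our results also hold for the graph conditioned to be simple. Put
$$\mu=\sum_k kp_k,\qquad q_{k-1}=kp_k/\mu,\qquad \nu=\sum_k kq_k .$$
We assume $\nu>1$, which is automatic if $\alpha\le3$ or $p_0=p_1=p_2=0$. The local limit of $G_n$ is the Galton–Watson tree $\mathbb T$ in which the root $o$ has offspring law $\mathbf p$ and all other vertices have offspring law $\mathbf q$.

In the contact process an infected vertex recovers at rate 1 and transmits along each of its edges at rate $\lambda$. Write $\xi^1_t$ for the infected set on $G_n$ when all vertices start infected, and $\tau_n$ for its extinction time. Let $\rho(\lambda)$ be the probability, averaged over $\mathbb T$, that the process started from $o$ *survives*, that is, infects infinitely many vertices.

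Chatterjee and Durrett (2009), following the work of Berger et al. (2005) on preferential attachment, studied the case $\alpha>3$. They proved that for every $\lambda>0$ a positive density of infection lasts until time $\exp(n^{1-\delta})$. They placed the exponent of this density between $\alpha-1$ and $2\alpha-3$, and asked for better bounds and for an extension to smaller $\alpha$.

Mountford, Mourrat, Valesin and Yao (2016) improved the time to $e^{cn}$, for some $c=c(\lambda)>0$. Mountford, Valesin and Yao (2013) showed that the density converges to $\rho(\lambda)$, and found $\rho(\lambda)$ up to constant factors for all $\alpha>2$. Can and Schapira (2015) computed the density for $1<\alpha\le2$. For general degree distributions, the threshold for exponentially long survival has been identified through the work of Bhamidi et al. (2021), Nam, Nguyen and Sly (2022) and Jahnel, Lüchtrath and Mönch (2025). To our knowledge, for $\alpha>2$ neither the constant in $\rho(\lambda)$ nor the order in $\lambda$ of $n^{-1}\log\tau_n$ has been determined.

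Both answers are expressed through a critical degree. With $\ell=\log(1/\lambda)$, let
$$K=\begin{cases}\dfrac{2(\alpha-3)}{\log\nu}\,\lambda^{-2}\ell^2,&\alpha>3,\\[2mm] (2\alpha-5)\,\lambda^{-2}\ell,&5/2<\alpha\le3,\\[1mm] \lambda^{-1/(3-\alpha)},&2<\alpha\le5/2.\end{cases}$$
For $\alpha>5/2$ define
$$\rho_*=\frac{a\lambda K^{2-\alpha}}{\alpha-2}\sim\lambda\sum_{k>K}kp_k,\qquad \gamma=\frac{\lambda\rho_*}{\alpha-1}\sim\lambda^2\sum_{k>K}(k-K)p_k. \tag{1.1}$$
Let $\psi=1$ if $\alpha\ne3$, and $\psi=1/2$ if $\alpha=3$.

**THEOREM 1.** (i) *Suppose $\alpha>5/2$ and $0<\delta<1/2$. There is a $\lambda_0>0$ such that for $0<\lambda<\lambda_0$, as $n\to\infty$,*
$$\inf_{t\le \exp((\psi-\delta)\gamma n)}P\big(|\xi^1_t|\ge(\psi-\delta)\rho_*n\big)\to1\qquad\text{and}\qquad P\big(\tau_n\le e^{(1+\delta)\gamma n}\big)\to1 .$$

(ii) *Suppose $2<\alpha\le5/2$. There are constants $c,C>0$ such that for all small $\lambda$, as $n\to\infty$,*
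$$P\big(c\lambda^{(\alpha-1)/(3-\alpha)}\le n^{-1}\log\tau_n\le C\lambda^{(\alpha-1)/(3-\alpha)}\big)\to1 .$$

**THEOREM 2.** (i) *If $\alpha>5/2$, then $\psi-o(1)\le\rho(\lambda)/\rho_*\le1+o(1)$ as $\lambda\to0$. In particular, $\rho(\lambda)\sim\rho_*$ when $\alpha\neq3$.*

(ii) *If $2<\alpha\le5/2$, then $\rho(\lambda)\sim\mu w\lambda^{1/(3-\alpha)}$, where $w$ is the positive solution of (5.1). For $\alpha<5/2$,*
$$w=\Big(\frac{\pi a}{\mu\sin(\pi(\alpha-2))}\Big)^{1/(3-\alpha)}.$$

For $\alpha<5/2$ this is the value given by the mean field equations of Pastor-Satorras and Vespignani (2001).

The intuition for $\alpha>5/2$ is as follows. A vertex of degree $k\gg\lambda^{-2}$ holds the infection for a time of about $\exp(\lambda^2k)$, and crossing a path of length $r$ takes a time of about $\lambda^{-r}$. When $\alpha>3$, the nearest other vertex of comparable degree is at distance about $2(\alpha-3)\ell/\log\nu$. When $5/2<\alpha<3$, such vertices are neighbors, and are infected at a total rate of about $\lambda^{2\alpha-5}$. In both cases $K$ is the smallest degree that allows the infection to be passed on.

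As in Mountford, Valesin and Yao (2013), most infected sites are neighbors of vertices of degree above $K$, and this gives $\rho_*$. For extinction, these vertices need not lose the infection simultaneously. It is enough that they all lose it within a period of length $\exp(\lambda^2K)$. Each then costs a factor $\exp(-\lambda^2(k-K))$, and this gives $\gamma$.

*Sketch of the proofs.* Section 2 treats a single star. Its lifetime $\exp((1+o(1))\lambda^2k)$ was found by Huang and Durrett (2020), who also balanced it against the cost of crossing a path, on periodic trees; see Jo (2024) for finer results. We need a lower tail estimate, which we prove directly.

Section 3 builds on the hot stars of Chatterjee and Durrett (2009). We show that any small fraction of the stars reinfects almost all the others within one period, so that extinction requires almost all of them to fail together. In Section 4 we list events that rule out every infection path, and multiply their probabilities by Harris' inequality. Huang and Durrett (2020) used path counting and this inequality for a single star. Section 5 treats $\alpha\le5/2$.

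OPEN PROBLEM. Our results leave three things undone. We do not show that $n^{-1}\log\tau_n$ converges for fixed $\lambda$, a question raised by Schapira and Valesin (2018). At $\alpha=3$ our bounds differ by a factor of 2. For $\alpha\le5/2$ we do not find the constant in Theorem 1.

*Conventions and standard facts.* We fix $\varepsilon\in(0,1/20)$, then take $\lambda$ small, and then let $n\to\infty$. "With high probability" (whp) refers to $n\to\infty$, and $o(1)$ refers to $\lambda\to0$. The positive constants $c,C,\theta$ may depend on $\mathbf p$ and $\varepsilon$, but not on $\lambda$ or $n$.

We use the graphical representation, with recovery marks at rate 1 on vertices and arrows at rate $\lambda$ on oriented edges; see Liggett (1999). An event is *decreasing* if it is preserved by removing arrows and adding recovery marks. By Harris' inequality, decreasing events are positively correlated.

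If $F(G,x)$ depends only on a ball of fixed radius about $x$, and $|F|\le C(1+d(x))$, then
$$\frac1n\sum_xF(G_n,x)\to EF(\mathbb T,o)\quad\text{in probability.}\tag{1.2}$$
This is local convergence [van der Hofstad (2024), Chapter 4], combined with uniform integrability of the degrees. The function $F$ may also depend on the marks in the ball. It follows that if $t_n\to\infty$ and $\eta>0$, then
$$|\xi^1_{t_n}|\le(\rho(\lambda)+\eta)n\quad\text{whp.}\tag{1.3}$$
Indeed, by duality $|\xi_t^1|$ has the law of the number of $x$ whose infection lasts until time $t$. Apply (1.2) to the event that the infection from $x$ lasts until time $t$ or leaves the ball of radius $R$. Then let $t\to\infty$, followed by $R\to\infty$.

**2. Persistence of infection at stars.** Consider a star graph with $k$ leaves, and put $x=\lambda^2k$. Its state is $(m,\zeta)$, where $m$ is the number of infected leaves, and $\zeta$ is 1 or 0 according as the center is infected or healthy. The star is *hot* if $m\ge(1-\varepsilon)\lambda k$ and *lit* if $m\ge\varepsilon\lambda k$.

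A *run* is the contact process on the star, started from $(\lceil(1-\varepsilon)\lambda k\rceil,0)$ and observed for time $2T$. The run *fails* if the star ceases to be lit, or if the center is healthy for a total time greater than $T/2$. Let $t_1=\lceil\log(4/\varepsilon)\rceil$.

**LEMMA 2.1.** *If $\lambda$ is small and $x,T$ are large, depending only on $\varepsilon$, then:*

(a) *a run fails with probability at most $Te^{-(1-5\varepsilon)x}$;*

(b) *if the center is kept infected for time $t_1$, the star is then hot with probability at least $1/2$;*

(c) *starting from any lit state, $Em(t_1)\ge(1-\varepsilon)\lambda k$.*

PROOF. (a) Let $b=(1-\varepsilon)\lambda$, and define $f(m,1)=(1+b)^{-m}$ and $f(m,0)=\varepsilon^{-1}(1+b)^{-m}$. The generator $\mathcal L$ satisfies
$$\mathcal Lf(m,0)=(1+b)^{-m}\,m\Big[\frac{b-\lambda}{\varepsilon}+\lambda\Big]=0,$$
$$\mathcal Lf(m,1)=(1+b)^{-m}\Big[mb-\frac{\lambda b(k-m)}{1+b}+\frac1\varepsilon-1\Big].$$
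If $m\le(1-\varepsilon)\lambda k$ and $\lambda\le\varepsilon/4$, the last bracket is at most $-\varepsilon b\lambda k/2+1/\varepsilon\le0$. For larger $m$ we have $y=m\log(1+b)\ge(1-3\varepsilon)x$, and $\mathcal Lf\le e^{-y}(2y+1/\varepsilon)$. So in every state
$$\mathcal Lf\le(2x+1/\varepsilon)e^{-(1-3\varepsilon)x}.$$
Initially $f\le\varepsilon^{-1}e^{-(1-3\varepsilon)x}$, while $f\ge e^{-\varepsilon x}$ whenever the star is not lit. By optional stopping, the star ceases to be lit before time $2T$ with probability at most
$$\big(1/\varepsilon+2T(2x+1/\varepsilon)\big)e^{-(1-4\varepsilon)x}\le\tfrac12Te^{-(1-5\varepsilon)x}.$$

Let $H_t$ be the time the center has spent healthy up to time $t$. While the star is lit, the center is reinfected at rate at least $\varepsilon x$, so $(2-\zeta_t)\exp(\varepsilon xH_t/2-t)$ is a supermartingale. Hence the probability that the star stays lit and $H_{2T}>T/2$ is at most $2\exp(2T-\varepsilon xT/4)\le e^{-x}/2$.

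(b) Each leaf is infected at time $t_1$, independently, with probability at least
$$\frac{\lambda}{1+\lambda}\big(1-e^{-(1+\lambda)t_1}\big)\ge(1-\varepsilon/2)\lambda.$$
Since $\lambda k$ is large, Chebyshev's inequality gives the result.

(c) With probability tending to 1 as $x\to\infty$, at least $\varepsilon e^{-t_1}\lambda k/2$ of the initially infected leaves have no recovery before $t_1$. They reinfect the center at rate at least $\varepsilon e^{-t_1}x/2$, so $EH_{t_1}\to0$. Also
$$\frac d{dt}Em(t)\ge\lambda kP(\zeta_t=1)-(1+\lambda)Em(t).$$
Therefore
$$Em(t_1)\ge\lambda k\Big(\frac{1-e^{-(1+\lambda)t_1}}{1+\lambda}-EH_{t_1}\Big)\ge(1-\varepsilon)\lambda k.\qquad\square$$

**3. Lower bounds in Theorems 1 and 2.** In this section $\alpha>5/2$, $K'=K/\psi$ and $T=\lceil\exp((1+\varepsilon)\lambda^2K')\rceil$.

We reveal the graph in two stages. Call a vertex a *candidate* if its degree lies in $[(1+20\varepsilon)K',K'/\varepsilon]$. In the first stage, each candidate $v$ sets aside $\lceil\varepsilon d(v)\rceil$ half-edges, and we reveal the partners of all its other half-edges. A *leaf* of $v$ is a noncandidate that is joined to $v$ by a revealed edge and meets no other revealed edge.

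A candidate $v$ is a *star* if it has at least $k_v=\lceil(1-2\varepsilon)d(v)\rceil$ leaves and at least $\varepsilon d(v)/2$ unpaired half-edges. We retain exactly $k_v$ of its leaves. The resulting star graphs are disjoint.

A half-edge of a candidate is *spoiled* if it leads to a candidate, or to a vertex with a second edge to a candidate. If $v$ has at most $\varepsilon d(v)/4$ spoiled half-edges, it is a star. On $\mathbb T$, a given half-edge of the root is spoiled with probability $o(1)$. By Markov's inequality and (1.2), whp all but a fraction $\varepsilon^2$ of the candidates are stars. In particular, the number $N$ of stars lies between $cK^{1-\alpha}n$ and $CK^{1-\alpha}n$.

Put $M=\lceil\varepsilon^2N\rceil$ and
$$c_v=\lambda^2\big((1-7\varepsilon)d(v)-(1+2\varepsilon)K'\big)\ge\varepsilon\lambda^2K'.$$
By Lemma 2.1(a), a run at $v$ fails with probability at most $e^{-c_v}$. By the law of large numbers and (1.1), whp
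$$\sum_vc_v-4M\max_vc_v\ge(\psi-e_\varepsilon)\gamma n,\qquad \lambda\Big(\sum_vk_v-4M\max_vk_v\Big)\ge(\psi-e_\varepsilon)\rho_*n. \tag{3.1}$$
Here $v$ ranges over the stars, and $e_\varepsilon\to0$ as $\varepsilon\to0$.

In the second stage the remaining half-edges are paired uniformly. A *relay* is a vertex of degree at most $D$ that was not touched in the first stage; the constant $D$ is chosen below. A *link* is a path of at most $r$ second stage edges that joins two stars and has only relays in its interior. We take
$$(r,h)=\begin{cases}(1,\ \lfloor K^{3-\alpha}/\ell\rfloor),&5/2<\alpha<3,\\ (2,\ 1),&\alpha=3,\\ (\lceil(1+\varepsilon/2)\lambda^2K/\ell\rceil,\ 1),&\alpha>3.\end{cases}$$
Note that $h\le1/\lambda$ and $r=O(\ell)$.

**LEMMA 3.1.** *For a suitable $D$, whp the following holds. If $A$ and $B$ are disjoint sets of $M$ stars each, then some star in $B$ has at least $h$ links to $A$.*

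PROOF. Condition on the first stage. There are at most $3^N$ pairs $(A,B)$, so it suffices to bound the probability of failure for one pair by $4^{-N}$. Each set has at least $\varepsilon KM/2$ unpaired half-edges. As long as half of this number remain at $A$, a half-edge outside $A$ is paired into $A$ with conditional probability at least $cK^{2-\alpha}$.

If $\alpha<3$, make $\lfloor\varepsilon KM/4\rfloor$ successive pairings from $B$. The number that land in $A$ dominates a binomial variable with mean at least $cK^{3-\alpha}N$. It therefore exceeds $hM$, except with probability $\exp(-cK^{3-\alpha}N)$.

Suppose now that $\alpha\ge3$. Let $Z=\lceil YNK^{\alpha-2}\rceil$, where the constant $Y$ is so large that $\lfloor Z/2\rfloor$ pairings all miss $A$ with probability at most $5^{-N}$. Note that $Z\le Cn/K$.

We explore from $B$ in rounds, and stop with success as soon as a pairing lands in $A$. Start with $z_0=\min(Z,\lfloor\varepsilon KM/2\rfloor)\ge cNK$ active half-edges of $B$. In each round, pair the active half-edges one at a time. When the partner lies on a new relay, the other half-edges of that relay become available for the next round. At most $Z$ are kept for any round.

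The first stage and $r$ such rounds touch only a fraction $o(1)$ of the half-edges. So at each step the partner lies on a new relay of degree $j\le D$ with conditional probability at least $q_{j-1}-o(1)$. It is an active or available half-edge with conditional probability $o(1)$.

Write $\nu_D=\sum_{j\le D}(j-1)q_{j-1}$, and fix a small $\eta>0$. Consider a round with $z\ge z_0$ active half-edges. By the Azuma–Hoeffding inequality, except with probability $e^{-cNK}$, at most $\eta z$ partners are active or available, and the first $(1-\eta)z$ steps produce at least $(\nu_D-\eta)(1-\eta)z$ new half-edges. The next round then has at least $\min(Z,\nu'z)$ active half-edges, where $\nu'=(\nu_D-\eta)(1-\eta)-\eta$.

We reach $Z$ active half-edges within $r-1$ rounds provided $(\nu')^{r-1}\ge Z/z_0$. Now $Z/z_0\le CK^{\alpha-3}$, with $C$ independent of $D$. For $\alpha=3$ the condition holds for large $D$, because $\nu=\infty$. For $\alpha>3$ it holds once $(1+\varepsilon/2)\log\nu'>\log\nu$, because $\log K\sim2\ell$.

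One more round makes at least $\lfloor Z/2\rfloor$ pairings. The total probability of failure is at most $re^{-cNK}+5^{-N}\le4^{-N}$. $\square$

From now on, fix a graph for which (3.1) and Lemma 3.1 hold. Suppose $A$ and $B$ are disjoint, with $|A|=M$ and $|B|=2M$. Then at least $M$ stars of $B$ have $h$ links to $A$; choose $h$ links for each. When $r>1$ we have $h=1$, and a relay lies on at most $D^r$ of the chosen links. A greedy selection therefore gives
$$\text{at least }\ \frac{Mh}{rD^r}\ \text{ links from }A\text{ to }B,\tag{3.2}$$
with disjoint interiors, and with at most $h$ ending at any star of $B$.

Divide time into windows $[jT,(j+1)T]$, $j\geq 0$. The *own marks* of a star are the recovery marks and arrows in its star graph. At the first time in window $j$ that a star is hot in $\xi^1$, start a run there, using its infected leaves of lowest label and its own marks. The run is contained in $\xi^1$, and it lasts throughout window $j+1$.

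Let $B_j$ be the set of stars that are never hot in window $j$. Let $F_j$ be the set of stars whose run started in window $j$ fails, and let $A_j$ consist of the remaining stars.

**LEMMA 3.2.** *For any set $F$ of stars, $P(F\subset F_j)\le\exp(-\sum_{v\in F}c_v)$.*

PROOF. Give each star in $B_j$ a fictitious run, starting at the end of the window. Every run now starts at a bounded stopping time. Let $X_v(t)$ be the conditional probability that the run at $v$ fails, given all marks up to time $t$.

By the symmetry of the leaves, the bounded martingale $X_v$ is constant up to the start of the run. Afterwards it jumps only at own marks of $v$. Martingales in a Poisson filtration are purely discontinuous, and these have no common jumps. So their product is a martingale, and the failures are independent. $\square$

**LEMMA 3.3.** *$P(|A_j|\ge M,\ |B_{j+1}|\ge3M)\le3^N\exp(-N\lambda^{-\theta})$.*

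PROOF. On this event there are disjoint sets $A\subset A_j$ and $B\subset B_{j+1}$, of sizes $M$ and $2M$. Fix $A$, $B$ and the links in (3.2). Condition on all marks before window $j+1$, and on all own marks of the stars in $A$. This determines whether $A\subset A_j$, and we assume that it holds.

For $u\in A$ and an integer time $i$, let $\phi_i(u)$ be the amount of time in $[i,i+1)$ during which the center $u$ is infected in its run. Let $i$ range over the times for which $[i,i+r+t_1]$ lies in window $j+1$. Then $\sum_i\phi_i(u)\ge T/3$.

A link $u=u_0,\dots,u_g=v$ *fires* at $i$ if:

- there is an arrow $u_0\to u_1$ in $[i,i+1)$ at a time when $u$ is infected in its run;
- for $1\le l<g$, there is an arrow $u_l\to u_{l+1}$ in $[i+l,i+l+1)$, and no recovery at $u_l$ in $[i+l-1,i+l+1]$.

This has probability at least $\phi_i(u)(\lambda/20)^r$, independently for different links.

The star $v$ is *ready* at $i$ if its center has no recovery in $[i,i+r+t_1]$, and the arrows from its center during $[i+r,i+r+t_1]$ leave it hot at the end of that interval. By Lemma 2.1(b), this has probability at least $e^{-r-t_1}/2$.

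If $v$ is ready and one of its links fires, then $v\notin B_{j+1}$. Since $h\lambda\le1$, this happens with probability at least $c(\lambda/60)^r\sum\phi_i(u)$, where the sum is over the links ending at $v$. These events are independent as $v$ ranges over $B$ and $i$ ranges over one residue class modulo $r+t_1$. Using the best class, the conditional probability that $B\subset B_{j+1}$ is at most
$$\exp\Big(-\frac{c(\lambda/60)^r\,TMh}{r(r+t_1)D^r}\Big).$$

For $\alpha<3$ we have $\lambda Th=\lambda^{-\varepsilon(2\alpha-5)+o(1)}$. For $\alpha=3$ we have $\lambda^2T\ge\lambda^{-2\varepsilon}$. For $\alpha>3$ we have $\log(\lambda^rT)\ge c\ell^2$, while the other factors multiplying $N$ are at least $e^{-C\ell}$. In each case the bound is at most $\exp(-N\lambda^{-\theta})$. Summing over $A$ and $B$ completes the proof. $\square$

*Proof of the lower bounds in Theorems 1(i) and 2(i).* Call $j$ *bad* if the event in Lemma 3.3 occurs, or if $|F_j|\ge N-4M$. Note that $N=o(\gamma)n$, while $N\lambda^{-\theta}$ is much larger than $\gamma n$. By Lemmas 3.2 and 3.3 and (3.1),
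$$P(j\text{ is bad})\le3^Ne^{-N\lambda^{-\theta}}+2^Ne^{-(\psi-e_\varepsilon)\gamma n}\le e^{-(\psi-\delta/2)\gamma n},$$
provided $\varepsilon$ is small in terms of $\delta$. So whp there is no bad $j\le t:=\exp((\psi-\delta)\gamma n)$. Since $B_0=\varnothing$, induction then gives $|B_j|<3M$ and $|A_j|\ge M$ for all these $j$.

Choose $j$ so that $t-t_1$ lies in window $j+1$. By Lemma 3.2,
$$P(|F_j|\ge M)\le2^N\exp(-M\varepsilon\lambda^2K')\to0.$$
Thus whp all but $4M$ stars are lit at time $t-t_1$. Let these stars evolve for time $t_1$ using only their own marks. Their numbers of infected leaves are then independent and bounded. Lemma 2.1(c), the law of large numbers and (3.1) give
$$|\xi^1_t|\ge(\psi-\delta)\rho_*n\quad\text{whp.}$$
Since $|\xi^1_t|$ is stochastically decreasing in $t$, this proves the first assertion of Theorem 1(i). Together with (1.3), it also gives $\rho(\lambda)\ge(\psi-\delta)\rho_*$. $\square$

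**4. Upper bounds in Theorems 1 and 2.** Call a vertex *small* if its degree is at most $\Delta$, and *big* otherwise. Put
$$\nu_\Delta=\sum_{k\le\Delta}(k-1)q_{k-1},\qquad Q=\sum_{k>\Delta}q_{k-1},\qquad\kappa=(1-4\lambda\sqrt\Delta)^{-1}.$$
We always choose $\Delta$ so that $\lambda^2\Delta\le1/100$ and $\lambda\nu_\Delta\le1/10$.

A walk $\omega=(x_0,\dots,x_m)$, with its edges specified and loop edges ignored, is *light* if $x_1,\dots,x_{m-1}$ are small. Write $|\omega|=m$. Consider the infection paths that follow $\omega$, using arrows at times $s_1<\dots<s_m$. The expected density of such time sequences is $\lambda^me^{-(s_m-s_1)}$. Integrating gives the following expected numbers of paths:

- $\lambda^m$, for paths with $s_1$ in a given unit interval, and also for paths starting from $(x_0,0)$;
- $(m-1)\lambda^m$, for paths with $s_1<t<s_m$, where $t$ is given;
- $e^{-t}(\lambda t)^m/m!\le e^{-t/2}(2\lambda)^m$, for paths from $(x_0,0)$ to $(x_m,t)$.

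Let $W_z(x,y)$ be the sum of $z^{|\omega|}$ over nontrivial light walks from $x$ to $y$, and write $W=W_\lambda$. Define
$$\Gamma(x)=1+\sum_yW_{2\lambda}(x,y),\qquad\Omega(x)=\sum_{y\ne x\text{ big}}W(x,y),\qquad\Lambda(x)=\sum_{\omega}(|\omega|-1)\lambda^{|\omega|}.$$
The last sum is over nontrivial light walks from $x$ to itself.

**LEMMA 4.1.** *On $\mathbb T$, let $z\in\{\lambda,2\lambda\}$. If $x\neq y$, then $W_z(x,y)\le\kappa(\kappa z)^{\mathrm{dist}(x,y)}$. If $x$ is big, then $W_z(x,x)\le\kappa z^2d(x)$ and $\Lambda(x)\le\kappa^2\lambda^2d(x)$. For $j\ge1$,*
$$E\Big[\sum_{y:\,\mathrm{dist}(o,y)\ge j}W_z(o,y)\,\Big|\,d(o)=k\Big]\le Czk(\kappa z\nu_\Delta)^{j-1},\tag{4.1}$$
*and restricting the sum to big $y$ multiplies this bound by $Q$. Finally, $E[\Gamma(o)\mid d(o)=k]\le C(1+\lambda k)$.*

PROOF. The small vertices span a forest, whose adjacency operator has norm at most $2\sqrt\Delta$. So the closed walks in this forest at a given vertex have total weight at most $\kappa$. Decomposing a light walk at its last visits to the vertices of the geodesic gives the first bound. Moreover $W_z(x,y)=0$ unless the interior of the geodesic is small.

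If $x$ is big, the norm bound shows that there are at most $d(x)(2\sqrt\Delta)^{m-2}$ light closed walks of length $m$ at $x$. Summing over $m$ gives the next two bounds.

The expected number of vertices at distance $i$ from $o$ whose geodesic has small interior is $k\nu_\Delta^{i-1}$. The expected number of big ones is $Q$ times this. Since $\kappa z\nu_\Delta\le1/3$, the remaining claims follow. $\square$

For the rest of this section, $\alpha>5/2$ and
$$\Delta=\lambda^{-2}/\ell,\qquad T=\lceil\exp((1-\varepsilon)\lambda^2K)\rceil,\qquad s=\lceil\ell^3\rceil+1 .$$
Then $\kappa=1+o(1)$, $\lambda\nu_\Delta\le\lambda^\theta$ and $Q=\lambda^{2\alpha-4+o(1)}$. Also, $Te^{-s/2}$ is smaller than any power of $\lambda$. Fix a sufficiently small $\theta$, and call a big vertex $v$ *quiet* if $T\Omega(v)\le\lambda^\theta$.

**LEMMA 4.2.** *For $k>\Delta$, $P(o\text{ is not quiet}\mid d(o)=k)\le(k/K)\lambda^\theta$.*

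PROOF. If $\alpha\le3$, then by (4.1) the conditional mean of $T\Omega(o)$ is at most
$$CT\lambda kQ=(k/K)\lambda^{\varepsilon(2\alpha-5)+o(1)}.$$
Markov's inequality gives the result.

If $\alpha>3$, let $r=\lfloor(1-\varepsilon/2)\lambda^2K/\ell\rfloor$. The probability that another big vertex lies within distance $r$ of $o$ is at most
$$Ck\nu^rQ=(k/K)\lambda^{\varepsilon(\alpha-3)+o(1)}.$$
The contribution of more distant vertices to $T\Omega(o)$ has mean at most $CkT(C\lambda)^r\le ke^{-c\ell^2}$. We again use Markov's inequality. $\square$

Say that $t$ is a *cut time* of a big vertex $v$ if two conditions hold. First, $v$ has a recovery mark at $t$. Second, no infection path following a light closed walk at $v$ leaves $v$ before $t$ and returns after $t$, with at most $s$ units of time between departure and return. The existence of a cut time in a given interval is a decreasing event.

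**LEMMA 4.3.** *If $H\ge10s$, then $v$ has no cut time in $[s,H-s]$ with probability at most*
$$\exp\Big(-\frac{He^{-(1+\lambda)\Lambda(v)}}{12s}\Big).$$

PROOF. The interval $[3js,3js+1]$ contains a recovery mark at $v$ with probability greater than $1/2$. Condition on the first such mark, at time $t$. The paths in the definition of a cut time do not depend on the recovery marks at $v$.

For each closed walk $\omega$, a path across $t$ exists with probability at most $(|\omega|-1)\lambda^{|\omega|}\le\lambda^2$. For $p\le\lambda^2$ we have $1-p\ge e^{-(1+\lambda)p}$. So by Harris' inequality, $t$ is a cut time with probability at least $e^{-(1+\lambda)\Lambda(v)}$.

Different values of $j\ge1$ use disjoint intervals of time, and at least $H/(6s)$ values are available. $\square$

*Proof of the upper bound in Theorem 1(i).* Fix an integer $R$. In this proof, the quantities $\Gamma,\Omega,\Lambda$ and the notions of quiet vertex and cut time are defined using only walks of length at most $R$. The bounds in the preceding lemmas remain valid. Set $H_v=T$ for quiet vertices, and $H_v=10s$ for the other big vertices. Consider the following decreasing events on $G_n$.

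(E1) No infection path follows a light walk of length $R$ with its first arrow in $[0,T]$.

(E2) For no integer $i\in[0,T)$ does an infection path follow a walk of length less than $R$, through small vertices only, from time $i$ to time $i+s-1$.

(E3) For each big $v$, no infection path follows a light walk of length at most $R$ from $v$ to a different big vertex, with its first arrow in $[0,H_v]$.

(E4) Each big $v$ has a cut time in $[s,H_v-s]$.

We claim that these events imply $\xi^1_T=\varnothing$. Suppose that an infection path runs from time 0 to time $T$. By (E1) and (E2), each of its sojourns among the small vertices lasts less than $s$. So it visits a big vertex $v$ before time $s$. Let $t$ be the cut time of $v$ given by (E4). By (E1) and (E3), every excursion from $v$ that begins before $t$ returns to $v$, and does so within time $s$. At time $t$ the path is therefore at $v$ or on such an excursion. Both are impossible at a cut time, and the claim follows.

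Split (E1)–(E3) into one event for each walk and each integer starting time or unit starting interval. Each of these fails with some probability $p\le1/2$, and then $1-p\ge e^{-2p}$. For (E4), use Lemma 4.3 and the inequality $1-e^{-y}\ge(1+1/y)^{-1}$. Harris' inequality gives
$$P(\xi^1_T=\varnothing\mid G_n)\ge\exp\Big(-\sum_xJ(x)\Big),$$
where
$$J(x)=2T\big(2^{-R}+e^{-(s-1)/2}\big)\Gamma(x)+1_{\{x\text{ big}\}}\Big[2H_x\Omega(x)+\log\Big(1+\frac{12s\,e^{(1+\lambda)\Lambda(x)}}{H_x}\Big)\Big].$$
For fixed $\lambda$ and $R$, the function $J$ is local and is bounded by a multiple of $1+d(x)$. So (1.2) applies, and it remains to bound $EJ(o)$ on $\mathbb T$. Recall that $\gamma=\lambda^{2\alpha-2+o(1)}$. The first term of $J$ has mean $o(\gamma)$ if $R$ is large enough, depending on $\lambda$.

If $o$ is big, has degree $k$ and is not quiet, the bracket is at most $20s\Omega(o)+2\lambda^2k+1$. By Lemmas 4.1 and 4.2, the contribution of this case is at most
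$$Cs\lambda Q^2+C\ell\lambda^2\sum_{k>\Delta}kp_k\min(1,\lambda^\theta k/K).$$
The first term is $\lambda^{4\alpha-7+o(1)}$, which is $o(\gamma)$ because $\alpha>5/2$. Splitting the sum at $K\lambda^{-\theta/2}$ shows that the second term is also $o(\gamma)$.

If $o$ is quiet, the bracket is at most
$$2\lambda^\theta+\log\big(1+12s\,e^{(1+o(1))\lambda^2k}/T\big).$$
For $k\le(1-2\varepsilon)K$ this is at most a positive power of $\lambda$. Since $P(o\text{ big})=\lambda^{2\alpha-2+o(1)}$, these degrees contribute $o(\gamma)$. For larger $k$, it is at most $\lambda^2(k-K)^++\varepsilon\lambda^2K+o(\lambda^2k)$.

By (1.1), we conclude that $EJ(o)<(1+\delta/2)\gamma$ if $\varepsilon$ is small. So whp $P(\xi^1_T=\varnothing\mid G_n)\ge e^{-(1+\delta/2)\gamma n}$. By monotonicity, $\tau_n/T$ is then dominated by a geometric variable with this success probability. Since $T$ does not depend on $n$, the result follows. $\square$

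*Proof of the upper bound in Theorem 2(i).* Let $\sigma(v)$ be the probability, given $\mathbb T$, that the process started from $v$ survives. Suppose $o$ is small. By Lemma 4.1, only finitely many infection paths from $(o,0)$ follow light walks. Survival requires that one of them end at a big vertex from which the process survives. By the Markov property, this has probability at most $\sum_{v\text{ big}}W(o,v)\sigma(v)$.

The tree $\mathbb T$ satisfies the mass transport principle $E\sum_vF(o,v)=E\sum_xF(x,o)$ for nonnegative isomorphism invariant $F$ [Aldous and Lyons (2007)]. Hence
$$\rho(\lambda)\le P(o\text{ big})+E\Big[1_{\{o\text{ big}\}}\,\sigma(o)\sum_{x\ne o}W(o,x)\Big].$$
The neighbors of $o$ contribute at most $\kappa^2\lambda d(o)$ to the inner sum. Using (4.1) with $j=2$ for the other vertices,
$$\rho(\lambda)\le C\Delta^{1-\alpha}+C\lambda^2\nu_\Delta Q+\kappa^2\lambda\sum_{k>\Delta}kp_k\,E[\sigma(o)\mid d(o)=k].\tag{4.2}$$
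The first two terms are $o(\rho_*)$.

Let $\Delta<k\le(1-2\varepsilon)K$. As in the previous proof, survival from $o$ requires at least one of the following:

- a path leaves $o$ during $[0,T]$ and follows a light walk to another big vertex;
- a path leaves $o$ during $[0,T]$ and stays among small vertices for time $s$;
- $o$ has no cut time in $[s,T-s]$.

Therefore
$$\sigma(o)\le T\Omega(o)+Te^{-s/2}\Gamma(o)+\exp\big(-e^{\varepsilon\lambda^2K/2}/(12s)\big).$$
Lemmas 4.1 and 4.2 now give $E[\sigma(o)\mid d(o)=k]\le3\lambda^\theta$, so these degrees contribute $o(\rho_*)$ to (4.2). Bounding $\sigma$ by 1 for larger degrees, we obtain $\rho(\lambda)\le((1-2\varepsilon)^{2-\alpha}+o(1))\rho_*$. Since $\varepsilon$ is arbitrary, the proof is complete. $\square$

**5. The case $2<\alpha\le5/2$.** In this range $\lambda K^{3-\alpha}=1$. Let $\chi=\lim_{\lambda\to0}\lambda^2K$, which is 1 for $\alpha=5/2$ and 0 for $\alpha<5/2$.

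*Proof of Theorem 1(ii).* The claim is that $n^{-1}\log\tau_n$ has order $K^{1-\alpha}$.

For the lower bound, let $V$ be the set of vertices with degree in $[MK,2MK]$, where $M$ is a large constant. Whp $N=|V|$ has order $(MK)^{1-\alpha}n$. Fix $A\subset V$ with $N/4\le|A|\le N/2$, and make $\lfloor MKN/8\rfloor$ successive pairings from $A$. Each lands in $V\setminus A$ with conditional probability at least $c(MK)^{2-\alpha}$, where $c$ does not depend on $M$. So if $M$ is large, at least $N/\lambda$ edges join $A$ to $V\setminus A$, except with probability $3^{-N}$. Whp this holds for every such $A$.

While the number of infected vertices in $V$ lies in $[N/4,N/2]$, it then increases at rate at least $N$ and decreases at rate at most $N/2$. Steps down from $\lfloor N/2\rfloor$ occur at rate at most $N$. By the gambler's ruin estimate, each leads below $N/4$ before a return with probability at most $C2^{-N/4}$. Hence $\tau_n\ge e^{cN}$ whp.

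For the upper bound, use the notation of Section 4 with $\Delta=\eta K$. Here $\eta$ is a constant, small enough that Lemma 4.1 applies. Let $T=2s+1$, and choose the integers $s$ and then $R$ so large that $T(2^{-R}+e^{-(s-1)/2})\le K^{1-\alpha}$. In addition to (E1) and (E2), require the following:

- every big vertex has a recovery mark in $[s,s+1]$;
- no path follows a light walk of length at most $R$ between big vertices, equal or distinct, with its first arrow before $s+1$ and its last arrow after $s$.

A path from time 0 to time $T$ would visit a big vertex before $s$, and also after $s+1$. It cannot stay at one big vertex throughout $[s,s+1]$, so it would violate the second requirement. Hence $\xi^1_T=\varnothing$.

A given walk $\omega$ violates the second requirement with probability at most $|\omega|\lambda^{|\omega|}\le(2\lambda)^{|\omega|}/2$. By Harris' inequality, (1.2) and Lemma 4.1, whp
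$$-\frac1n\log P(\xi^1_T=\varnothing\mid G_n)\le C\big(K^{1-\alpha}+\lambda^2Q+\lambda Q^2\big)\le CK^{1-\alpha}.$$
The proof ends as in Section 4. $\square$

To define the constant in Theorem 2, consider a switch that is initially on. While on, it turns off at rate 1 and emits signals at rate $x$. Each signal arrives after an independent exponential delay with mean 1, and on arrival turns the switch on. Let $I(x)$ be the total time the switch is on.

If signals were emitted at all times, the pending signals would form an $M/M/\infty$ queue. The activity of the switch is over by the first ring of its rate 1 clock at which this queue is empty. The queue has mean busy period $(e^x-1)/x$, so $EI(x)\le e^x$. Also, $I(x)$ is at least the first on period, which is exponential with mean 1. Consider the equation
$$w=\Phi(w):=\frac a\mu\int_0^\infty y^{1-\alpha}\big(1-Ee^{-wyI(\chi y)}\big)\,dy.\tag{5.1}$$
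The function $\Phi$ is finite and concave, and $\Phi(w)/w$ decreases strictly from $\infty$ to 0. So there is a unique positive solution. If $\chi=0$, then $I(\chi y)$ is exponential and
$$\Phi(w)=\frac{\pi a\,w^{\alpha-2}}{\mu\sin(\pi(\alpha-2))}.$$
This gives the value of $w$ stated in Theorem 2.

*Proof of the lower bound in Theorem 2(ii).* Fix $w'<w$ and a small $\delta>0$. Call a nonroot vertex *large* if it has more than $\delta K$ children, and let $\bar q=\sum_{k>\delta K}q_k$.

When a large vertex $v$ is infected, run the contact process on the star formed by $v$ and its children that are not large. The *offspring* of $v$ are its large children that receive an arrow from $v$ while $v$ is infected in this process. Each offspring starts its own star process at the first such arrow. Different star processes use disjoint marks, so this defines a Galton–Watson process contained in the infection.

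Suppose $v$ has $k\sim yK$ children. The number $Y$ of large children satisfies $Y/(k\bar q)\to1$ in probability, since $k\bar q\to\infty$. Let $\hat I$ be the total time $v$ is infected in its star process.

In a bounded time interval, with probability $1-O(\lambda^3k)=1-o(1)$, no edge of the star carries three arrows. On this event, the center is reinfected exactly through pairs consisting of an arrow to a leaf and an arrow back, with no recovery at the leaf in between. The times $(t,t')$ of these pairs converge to a Poisson process of intensity $\chi ye^{-(t'-t)}$. They act as the signals of the switch, so $\hat I$ converges in law to $I(\chi y)$.

The probability that a given child is large and has an infinite line of offspring is the largest fixed point in $[0,\bar q]$ of the concave function
$$g(u)=\sum_{k>\delta K}q_k\Big(1-E\Big[\big(1-(u/\bar q)(1-e^{-\lambda\hat I})\big)^Y\Big]\Big).$$
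Take $u=w'/(\lambda K)$, which is less than $\bar q$ if $\delta$ is small. Then $\lambda Kg(u)$ converges to the expression (5.1) for $\Phi(w')$, with the integral restricted to $y>\delta$. For small $\delta$ this limit exceeds $w'$. So $g(u)>u$ for small $\lambda$, and the fixed point is at least $u$.

Let $S$ be the first recovery time of the root. Considering only the children infected before $S$, Fatou's lemma gives
$$\rho(\lambda)\ge\sum_kp_kE\Big[1-\big(1-u(1-e^{-\lambda S})\big)^k\Big]\ge(1-o(1))\mu\lambda u=(1-o(1))\frac{\mu w'}K.\qquad\square$$

*Proof of the upper bound in Theorem 2(ii).* Consider the process started from the root $v$ of a tree $\mathcal T$ with offspring law $\mathbf q$. Give $v$ an additional outgoing arrow process of rate $\lambda$, and call one of these arrows an *output* if it occurs while $v$ is infected. The first output is a *signal* if it precedes the first recovery of $v$.

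The process is *regular* if it infects finitely many vertices and has no output other than a signal. Let $U(\mathcal T)$ be the probability, given $\mathcal T$, that it is irregular, and let $U=EU(\mathcal T)$.

Let $\eta$ be the averaged probability that there is a signal and the process is irregular. This requires either two outputs, or an output and an arrow to a child, before the first recovery time $S$. By dominated convergence,
$$\eta\le\lambda^2+\sum_kq_kE\big[\lambda S\min(1,\lambda kS)\big]=o(\lambda).$$

Suppose $v$ has $k$ children $c$, with subtrees $\mathcal T_c$. We dominate the process as follows. Each arrow from $v$ to a child $c$, occurring while $v$ is infected, launches an independent copy of the process on $\mathcal T_c$. The outputs of that copy reinfect $v$. To couple the two systems, label each infected vertex below $v$ by the copy that infected it, and let it use the marks of that copy. This can be done on trees cut off at finite depth, after which we pass to the limit.

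In the *reduced system*, only the signals of the copies reinfect $v$. This is a switch with emission rate $\lambda^2k/(1+\lambda)$ and delay rate $1+\lambda$, whatever the subtrees are. Its total on time $I_k$ satisfies $EI_k\le e^{\lambda^2k}$. Moreover $I_k$ converges in law to $I(\chi y)$ when $k\sim yK$.

If every copy launched in the reduced system is regular, then the dominating and reduced systems coincide. So the process from $v$ can be irregular in only three ways.

1. *A copy without a signal is irregular.* Such copies are launched at a rate at most $\lambda\sum_cU(\mathcal T_c)$, by a Poisson process independent of the reduced system. Averaging over the subtrees and using Jensen's inequality, the probability is at most $1-Ee^{-\lambda kUI_k}$.

2. *A copy with a signal is irregular.* The expected number of such copies is at most $\lambda ke^{\lambda^2k}\eta$.

3. *In the reduced system, $v$ has an output that is not a signal.* This has probability at most $\lambda^2+\lambda(e^{\lambda^2k}-1)$.

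Fix a constant $M$. For $k\le MK$ we have $\lambda^2k\le M$, and $\sum_{k\le MK}\lambda kq_k$ is bounded as $\lambda\to0$. So the last two cases contribute $o(\lambda)$ when summed over these $k$. Put $X=\lambda KU$. Bounding the probability by 1 for $k>MK$, we get
$$X\le\Psi_\lambda(X):=\lambda K\sum_{k\le MK}q_k\big(1-Ee^{-X(k/K)I_k}\big)+CM^{2-\alpha}+o(1).$$
Here $C$ does not depend on $M$, and the $o(1)$ term is nonnegative and does not depend on $X$.

Given $w'>w$, choose $M$ so that $\Phi(w')+CM^{2-\alpha}<w'$. By dominated convergence, $\Psi_\lambda(w')<w'$ for small $\lambda$. Since $\Psi_\lambda$ is concave and $\Psi_\lambda(0)\ge0$, it follows that $X<w'$.

Finally, survival from the root of $\mathbb T$ requires case 1 or case 2. Therefore
$$\rho(\lambda)\le P(d(o)>K)+\lambda(U+\eta)\sum_{k\le K}kp_ke^{\lambda^2k}\le\frac{\mu w'+o(1)}K .$$
Letting $w'\downarrow w$ completes the proof. $\square$

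## REFERENCES

Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* **12** 1454–1508.

Berger, N., Borgs, C., Chayes, J. T. and Saberi, A. (2005). On the spread of viruses on the internet. In *Proceedings of the Sixteenth Annual ACM-SIAM Symposium on Discrete Algorithms* 301–310.

Bhamidi, S., Nam, D., Nguyen, O. and Sly, A. (2021). Survival and extinction of epidemics on random graphs with general degree. *Ann. Probab.* **49** 244–286.

Can, V. H. and Schapira, B. (2015). Metastability for the contact process on the configuration model with infinite mean degree. *Electron. J. Probab.* **20** no. 26.

Chatterjee, S. and Durrett, R. (2009). Contact processes on random graphs with power law degree distributions have critical value 0. *Ann. Probab.* **37** 2332–2356.

Huang, X. and Durrett, R. (2020). The contact process on periodic trees. *Electron. Commun. Probab.* **25**. arXiv:1909.10441.

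Jahnel, B., Lüchtrath, L. and Mönch, C. (2025). Phase transitions for contact processes on sparse random graphs via metastability and local limits. arXiv:2505.22471.

Jo, Y. (2024). The Eyring–Kramers law for the extinction time of the contact process on stars. arXiv:2405.09501.

Liggett, T. M. (1999). *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes*. Springer, Berlin.

Mountford, T., Mourrat, J.-C., Valesin, D. and Yao, Q. (2016). Exponential extinction time of the contact process on finite graphs. *Stochastic Process. Appl.* **126** 1974–2013.

Mountford, T., Valesin, D. and Yao, Q. (2013). Metastable densities for the contact process on power law random graphs. *Electron. J. Probab.* **18** no. 103.

Nam, D., Nguyen, O. and Sly, A. (2022). Critical value asymptotics for the contact process on random graphs. *Trans. Amer. Math. Soc.* **375**. arXiv:1910.13958.

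Pastor-Satorras, R. and Vespignani, A. (2001). Epidemic dynamics and endemic states in complex networks. *Phys. Rev. E* **63** 066117.

Schapira, B. and Valesin, D. (2018). Exponential rate for the contact process extinction time. arXiv:1806.04491.

van der Hofstad, R. (2024). *Random Graphs and Complex Networks, Volume 2*. Cambridge Univ. Press, Cambridge.
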